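\documentclass[12pt, notitlepage]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{utver}[theor]{\hspace{1cm}{\sc Proposition}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem*{rem}{\hspace{1cm}{\sc Remark}}
\newtheorem*{exa}{\hspace{1cm}{\sc Example}}
\newcommand{\Vol}{\mathop{\rm Vol}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}
\newcommand{\Span}{\mathop{\rm span}\nolimits}
\def\R{\mathbb R}

\begin{document}

\begin{center}
{\Large \textbf{Mixed volumes, corner loci\\ and Euler's formula for homogeneous functions.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

To explain an identity for mixed volumes discovered by G. Gusev, A. Esterov (\cite{E}) proved that the mixed volume of $n$ polytopes in $\R^n$ can be read off from the product of their support functions. He derived this from a structure theorem: iterating the corner locus operator $\delta$ identifies the ring of conewise polynomials modulo linear functions with the ring of tropical fans, rational or not. We give short self-contained proofs of both results.

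In this section, we prove the first one (Theorem \ref{mv}) from the formula for the volume of a pyramid. The argument involves no fans, subdivisions or tropical varieties.

In Section 2, we write $\delta$ as the composition of a differential and a boundary operator. This yields the Leibniz rule, and we also prove the explicit formula for the mixed volume (Proposition \ref{explicit}).

In Section 3, we prove the structure theorem (Theorem \ref{iso}). By Euler's formula, each application of $\delta$ is, up to a constant, the inverse of a connecting isomorphism in a long exact sequence. Injectivity, surjectivity and the normalizing factorial all come from this one observation.

\textbf{Mixed volumes.} Let $h_A(x)=\max_{a\in A}a\cdot x$ be the support function of a polytope $A\subset\R^n$. As in \cite{E}, we write $A_1\cdots A_n$ for the mixed volume, normalized to be the coefficient of $t_1\cdots t_n$ in $\Vol_n(t_1A_1+\ldots+t_nA_n)$.

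\begin{theor}[\cite{E}, Theorem 1.2]\label{mv}
The space of conewise polynomial functions on $\R^n$ carries a linear functional $D$ such that $D(h_{A_1}\cdots h_{A_n})=A_1\cdots A_n$ for all polytopes $A_1,\ldots,A_n\subset\R^n$.
\end{theor}

For a unit vector $u$, take the face of $A$ on which $u$ is maximal, and let $A^u$ be its orthogonal projection to $u^\bot$. We use two textbook formulas:
\begin{gather}
h_A(u+tw)=h_A(u)+t\,h_{A^u}(w)\quad\mbox{for $w\in u^\bot$ and small $t>0$},\label{germ}\\
n\Vol_nA=\sum_{|u|=1}h_A(u)\Vol_{n-1}A^u.\label{pyr}
\end{gather}
The first holds because a vertex maximizing $u+tw$ for small $t$ also maximizes $u$. The second is the decomposition of $A$ into pyramids over its facets (\cite{S}, Section 5.1). It includes the case $\dim A<n$, where the terms vanish or cancel in a pair. The volume $\Vol_0$ of a point is $1$.

\textsc{Proof.} We claim that, for any finitely many polytopes $B_i\subset\R^n$ and numbers $c_i$,
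$$\sum_ic_i\,h_{B_i}^n=0\quad\Longrightarrow\quad\sum_ic_i\Vol_nB_i=0.$$
This is trivial for $n=0$. For $n>0$, evaluate the hypothesis at $u+tw$ by (\ref{germ}) and take the coefficient of $t^{n-1}$:
$$\sum_ic_i\,h_{B_i}(u)\,h_{B_i^u}^{n-1}=0\quad\mbox{on }u^\bot.$$
By induction, $\sum_ic_i\,h_{B_i}(u)\Vol_{n-1}B_i^u=0$. Summing over $u$ and applying (\ref{pyr}) proves the claim.

Hence $h_B^n\mapsto n!\Vol_nB$ extends to a linear functional $D$. Take $B=\sum t_iA_i$ with $t_i\geqslant0$, so that $h_B=\sum t_ih_{A_i}$, and compare the coefficients of $t_1\cdots t_n$. $\quad\Box$

\textbf{The isomorphism.} Let $\mathcal P=\bigoplus\mathcal P^m$ be the ring of continuous conewise polynomial functions on $\R^n$, graded by degree, and let $\mathcal L=\bigoplus\mathcal L^m$ be the ideal generated by the linear functions. Let $\mathcal C=\bigoplus\mathcal C^m$ be the ring of tropical fans with constant weights under stable intersection, graded by codimension. The definitions of $\mathcal C$ and $\delta$ are recalled in Section 2.

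\begin{theor}[\cite{E}, Theorem 3.1]\label{iso}
The map $I:\mathcal P\to\mathcal C$, equal to $\delta^m/m!$ on $\mathcal P^m$, is a surjective ring homomorphism with kernel $\mathcal L$.
\end{theor}

\textbf{Earlier proofs and borrowed ideas.} According to \cite{E}, Theorem \ref{mv} and its explicit form were suggested by A. Khovanskii. The theorem also follows from localization formulas: see Brion \cite{B1}, and Katz and Payne \cite{KP}, who start from Brion's identity for lattice point generating functions. In \cite{E} it is deduced from Theorem \ref{iso} and the tropical Bernstein theorem. A second proof, by a signed decomposition into right-angled simplices, is sketched there for polytopes in a special position. Our proof of Proposition \ref{explicit} is an inductive version of that sketch, valid for all polytopes.

The proof of Theorem \ref{iso} in \cite{E} quotes two substantial results. Surjectivity rests on the generation of $\mathcal C$ by hypersurfaces (\cite{K}; see also \cite{JY}), and injectivity rests on Poincar\'e duality for $\mathcal P/\mathcal L$ (\cite{B2}). The rational case can instead be obtained from intersection theory on toric varieties (\cite{FS}, \cite{KP}, \cite{F}). We use none of these, and we never pass to simplicial or polytopal fans. Our tools are Euler's formula, Stokes' formula and the long exact homology sequence.

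Comparing a cellular complex of polynomials with the Koszul complex is a known method. See \cite{B2} and \cite{BBFK} for such cellular complexes on fans, and \cite{AY} for a double complex proof of Poincar\'e duality for face rings. Polyhedral currents with form coefficients, a Leibniz rule for them, and limits of displaced intersections appear in Mihatsch \cite{M}. What seems to be new here is the induction above and the direct identification of $\delta$ with the inverse of a connecting map.

\section{Chains and corner loci.}

We identify vectors with covectors by the Euclidean metric, and write $\nabla_u$ for the derivative along $u$. Cones are closed, convex and polyhedral. By a fan $\Gamma$ we mean a finite complete fan whose cones contain no lines.

\textbf{Chains.} A \textit{coorientation} of a polyhedron $\tau$ of codimension $k$ is a choice of a unit form $\omega_\tau\in\wedge^k\tau^\bot$. A facet $\rho$ of $\tau$ inherits the coorientation $u_{\tau/\rho}\wedge\omega_\tau$, where $u_{\tau/\rho}$ is the unit normal to $\rho$ pointing into $\tau$. A \textit{weight} on a cone $\tau$ is a polynomial map $p:\tau\to\wedge^j(\R^n)^*$. Its values are forms on $\R^n$; they are not pulled back to $\tau$.

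A \textit{chain} of codimension $k$ is a finite sum of cooriented weighted cones $(\tau,p)$ of codimension $k$. As usual, $(\tau,p)$ is linear in $p$, changes sign with the coorientation, and is additive under subdivision of $\tau$. Any finite set of chains can be written on the cones of one fan. Define three operators on chains:
$$\partial(\tau,p)=\sum_{\rho}(\rho,p|_\rho),\qquad d(\tau,p)=\Bigl(\tau,\sum_ie_i\wedge\nabla_{e_i}p\Bigr),\qquad\kappa(\tau,p)=\bigl(\tau,\iota_xp(x)\bigr).$$
Here $\rho$ runs over the facets of $\tau$, the $e_i$ form an orthonormal basis of $\Span\tau$, and $\iota_x$ is contraction with the position vector $x\in\tau$. We have $\partial^2=0$, $\kappa^2=0$ and $\partial\kappa=\kappa\partial$.

\begin{defin}
A \textit{tropical variety} is a chain of the form $F=\sum_\tau(\tau,f_\tau\omega_\tau)$, with scalar polynomials $f_\tau$, such that $\partial F=0$. Its \textit{corner locus} is
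$$\delta F=\partial dF.$$
\end{defin}

These are Definitions 2.4 and 2.6 of \cite{E} in the language of chains. Let $\mathcal K_k^r$ be the space of tropical varieties of codimension $k$ with all $f_\tau$ homogeneous of degree $r$. By definition, $\mathcal C^m=\mathcal K_m^0$. Also $\mathcal P^m=\mathcal K_0^m$. Indeed, in codimension $0$ the equation $\partial F=0$ says that the $f_\tau$ agree on common walls. This is continuity, since the maximal cones containing a point are connected through walls containing it.

On a facet $\rho$ of $\tau$, compute $d$ in a basis consisting of $u_{\tau/\rho}$ and a basis of $\Span\rho$. The latter vectors contribute $d\partial F=0$ to $\partial dF$, and there remains
\begin{equation}\label{scalar}
\delta F=\sum_\rho\Bigl(\rho,\ \sum_{\tau\supset\rho}\nabla_{u_{\tau/\rho}}f_\tau\cdot\omega_\rho\Bigr).
\end{equation}
Since $\partial\delta F=\partial^2dF=0$, the operator $\delta$ maps $\mathcal K_k^r$ to $\mathcal K_{k+1}^{r-1}$.

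\textbf{Products.} Fix a fan $\Gamma$ and a vector $\varepsilon$ outside all proper subspaces of the form $\Span\sigma+\Span\tau$ with $\sigma,\tau\in\Gamma$. Multiply chains on $\Gamma$ bilinearly by the rule
$$(\sigma,p)\cdot(\tau,q)=(\sigma\cap\tau,\ p\wedge q)$$
if $\sigma+\varepsilon$ meets $\tau$ and $\codim(\sigma\cap\tau)=\codim\sigma+\codim\tau$, and let the product be zero otherwise. Here $\sigma\cap\tau$ is cooriented by a positive multiple of $\omega_\sigma\wedge\omega_\tau$. For tropical varieties, this is the displacement rule that defines the stable intersection (\cite{FS}; \cite{E}, Definition 2.11). On $\mathcal P$, it is the product of functions.

\begin{lemma}\label{leibniz}
If $F$ and $G$ are tropical varieties on $\Gamma$, then so is $F\cdot G$, and $\delta(F\cdot G)=\delta F\cdot G+F\cdot\delta G$.
\end{lemma}

\textsc{Proof.} Let $k=\codim F$. We first show that, for arbitrary chains on $\Gamma$,
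\begin{equation}\label{bd}
\partial(F\cdot G)=\partial F\cdot G+(-1)^kF\cdot\partial G.
\end{equation}
Both sides only multiply and restrict the weights, so it suffices to treat two cones $\sigma$ and $\tau$ of weight $1$. If $X=(\sigma+\varepsilon)\cap\tau$ is empty, all terms vanish. Otherwise, faces of $\sigma+\varepsilon$ and $\tau$ that meet do so transversally, by the choice of $\varepsilon$. Therefore
$$\partial X=(\partial\sigma+\varepsilon)\cap\tau+(-1)^k(\sigma+\varepsilon)\cap\partial\tau.$$
Dilate this equality by $t\to0^+$. For $x_0\in X$, the polyhedra $t(X-x_0)$ decrease to the recession cone $\sigma\cap\tau$ of $X$. So, when integrated against compactly supported smooth forms, $tX$ tends to $\sigma\cap\tau$ if this cone has the dimension of $X$, and to $0$ otherwise. That is, $tX\to\sigma\cdot\tau$, and likewise for each facet of $X$. The limit commutes with $\partial$ by Stokes' formula, which proves (\ref{bd}).

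For tropical varieties, (\ref{bd}) gives $\partial(F\cdot G)=0$. The terms of $F\cdot G$ have weights $f_\sigma g_\tau\,\omega_\sigma\wedge\omega_\tau$, so it is a tropical variety. Exterior multiplication by $\omega_\sigma\wedge\omega_\tau$ kills all covectors normal to $\sigma\cap\tau$, so the product rule for $f_\sigma g_\tau$ gives
$$d(F\cdot G)=dF\cdot G+(-1)^kF\cdot dG.$$
Apply $\partial$ to this equality, using (\ref{bd}) and $\partial F=\partial G=0$. $\quad\Box$

\textbf{The explicit formula.} This subsection is not needed for Theorem \ref{iso}. Every complete flag $\{0\}=\tau_0\subset\ldots\subset\tau_n$ of cones of $\Gamma$ defines an orthonormal basis $u_i=u_{\tau_i/\tau_{i-1}}$. For $f\in\mathcal P$ that equals a polynomial $f_\tau$ on every maximal cone $\tau\in\Gamma$, set
$$D(f)=\frac1{n!}\sum_{\rm flags}\nabla_{u_1}\cdots\nabla_{u_n}f_{\tau_n}(0).$$
If $\Gamma$ is simplicial, a flag is an ordering of the generators of a maximal cone, and the $u_i$ are their Gram--Schmidt orthogonalization. This is the form in which the sum appears in \cite{E}.

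\begin{utver}[\cite{E}, Proposition 1.3 and Theorem 3.2]\label{explicit}
The variety $\delta^nf/n!$ is the origin with weight $D(f)$. In particular, $D$ is linear and independent of $\Gamma$. It satisfies $D(h_{A_1}\cdots h_{A_n})=A_1\cdots A_n$.
\end{utver}

\textsc{Proof.} The first statement is (\ref{scalar}) applied $n$ times. For the last one, as in Theorem \ref{mv}, it suffices to show that $D(h_A^n)=n!\Vol_nA$. If $h_A(x)=a_\tau\cdot x$ on the maximal cones $\tau\in\Gamma$, this reads
$$\sum_{\rm flags}(a_{\tau_n}\cdot u_1)\cdots(a_{\tau_n}\cdot u_n)=n!\Vol_nA,$$
which is trivial for $n=0$. For $n>0$, collect the flags with a given $u_1=u$. Their first factor is $h_A(u)$. The cones containing $u$ project to a fan in $u^\bot$, on which $h_{A^u}$ is given by the same linear functions $a_\tau$, by (\ref{germ}). By induction, these flags contribute $h_A(u)\,(n-1)!\Vol_{n-1}A^u$.

Every $u$ with $\Vol_{n-1}A^u\ne0$ spans a ray of $\Gamma$, because the cone containing $u$ in its relative interior is orthogonal to the face of $A$ on which $u$ is maximal. So the contributions add up to $n!\Vol_nA$ by (\ref{pyr}). $\quad\Box$

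\section{Proof of the isomorphism.}

The following special case shows the mechanism.

\begin{exa}
Suppose that $f\in\mathcal P^m$, $m>0$, and $\delta f=0$. Then $\partial df=0$, so the partial derivatives of $f$ are continuous. Euler's formula $mf=\kappa\,df=\sum x_i\,\partial f/\partial x_i$ now shows that $f\in\mathcal L$.
\end{exa}

\textbf{Two exactness lemmas.} Fix $m\geqslant0$. Let $W_k^j$ be the space of chains of codimension $k$ whose weights are $j$-forms with homogeneous coefficients of degree $m-j$. Let $Z_k^j\subset W_k^j$ be the kernel of $\partial$. For every $k$, the operator $\kappa$ lowers $j$ by one and defines a complex
$$W_k:\qquad0\to W_k^m\to\ldots\to W_k^1\to W_k^0\to0$$
with a subcomplex $Z_k$.

\begin{lemma}\label{sweep}
For $k\geqslant0$, the sequence of complexes $0\to Z_k\to W_k\stackrel{\partial}{\to}Z_{k+1}\to0$ is exact.
\end{lemma}

\textsc{Proof.} Only surjectivity needs a proof. Write $z\in Z_{k+1}$ on a fan, and pick a vector $e$ outside the spans of its cones of positive codimension. For such a cone, put
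$$S(\tau,p)=(\tau+\R_{\geqslant0}\,e,\ \tilde p),\qquad\tilde p(x+te)=p(x),$$
cooriented so that $(\tau,p)$ occurs in its boundary. The remaining facets are $\rho+\R_{\geqslant0}\,e$ for the facets $\rho$ of $\tau$, so $\partial S(\tau,p)=(\tau,p)-S\partial(\tau,p)$, the sign being forced by $\partial^2=0$. Hence $z=\partial Sz$. $\quad\Box$

\begin{lemma}\label{euler}
Let $k<m$. Then the complex $W_k$ is exact. Every $F\in\mathcal K_k^{m-k}$ satisfies $\kappa F=0$ and $\kappa\,dF=(m-k)F$.
\end{lemma}

\textsc{Proof.} Both $\kappa$ and $d$ act on each cone $\tau$ separately. Choose orthonormal coordinates $x_1,\ldots,x_{n-k},y_1,\ldots,y_k$ with $\Span\tau=\{y=0\}$. Then $d$ is the exterior derivative in $x$, and $\kappa$ is contraction with $\sum x_i\,\partial/\partial x_i$. By the formulas of Cartan and Euler, $N=\kappa d+d\kappa$ multiplies a monomial $x^a\,dx_J\wedge dy_{J'}$ by
$$|a|+|J|=m-|J'|\geqslant m-k>0.$$
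Thus $N$ is invertible. It commutes with $\kappa$, so $\kappa z=0$ implies $z=\kappa\,dN^{-1}z$. The weights of $F$ have the form $f(x)\,dy_1\wedge\ldots\wedge dy_k$, whence $\kappa F=0$ and $\kappa\,dF=NF=(m-k)F$. $\quad\Box$

\textbf{Proof of Theorem \ref{iso}.} By the two lemmas and the long exact homology sequence, the connecting map
$$H_{k+1}(Z_{k+1})\to H_k(Z_k),\qquad[\partial c]\mapsto[\kappa c],$$
is an isomorphism for $0\leqslant k<m$. For $F\in\mathcal K_k^{m-k}$ and $c=dF/(m-k)$, we have $\kappa c=F$ and $\partial c=\delta F/(m-k)$. So the inverse of the connecting map sends $[F]$ to $[\delta F]/(m-k)$. Composing these inverses, we get an isomorphism
$$H_0(Z_0)\to H_m(Z_m),\qquad[f]\mapsto[\delta^mf/m!].$$

We now identify its source and target. We have $Z_0^0=\mathcal P^m$. The space $Z_0^1$ consists of the forms $\sum f_i\,dx_i$ with $f_i\in\mathcal P^{m-1}$, and $\kappa$ sends such a form to $\sum x_if_i$. Hence
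$$H_0(Z_0)=\mathcal P^m/\mathcal L^m.$$
At the other end, $Z_m^{m+1}=0$, and the weights of chains in $Z_m^m$ are constant $m$-forms. Such a form on a cone $\tau$ of codimension $m$ is killed by contraction with all $x\in\tau$ exactly when it is a multiple of $\omega_\tau$. Hence
$$H_m(Z_m)=\mathcal C^m,$$
both sides being zero for $m>n$. Thus $I:\mathcal P^m\to\mathcal C^m$ is onto with kernel $\mathcal L^m$ for every $m$.

Finally, let $f\in\mathcal P^a$ and $g\in\mathcal P^b$. Since $\delta^{a+1}f=\delta^{b+1}g=0$, Lemma \ref{leibniz} gives $\delta^{a+b}(fg)=\binom{a+b}{a}\,\delta^af\cdot\delta^bg$, as in \cite{E}. This says that $I(fg)=I(f)\cdot I(g)$. $\quad\Box$

\begin{rem}
The proof also covers the two variants of the theorem mentioned in \cite{E}, because only Lemma \ref{sweep} creates new cones. For rational cones, choose $e$ rational. For chains on a fixed simplicial fan $\Gamma$, Lemma \ref{sweep} holds for the following reason. Expand the coefficients of the weights in the coordinates dual to the ray generators. A monomial whose variables correspond to the rays of $\rho\in\Gamma$ is nonzero precisely on the cones containing $\rho$. So, with respect to $\partial$, the chains on $\Gamma$ split into copies of the augmented chain complexes of the links of cones. These links are spheres, so there is no homology in positive codimension.
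\end{rem}

\begin{thebibliography}{BBFK}

\bibitem[AY]{AY} K. Adiprasito, G. Yashfe, \textit{The partition complex: an invitation to combinatorial commutative algebra}, arXiv:2008.01044.

\bibitem[BBFK]{BBFK} G. Barthel, J.-P. Brasselet, K.-H. Fieseler, L. Kaup, \textit{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002), 1--41.

\bibitem[B1]{B1} M. Brion, \textit{Piecewise polynomial functions, convex polytopes and enumerative geometry}, in: Parameter spaces, Banach Center Publ. 36 (1996), 25--44.

\bibitem[B2]{B2} M. Brion, \textit{The structure of the polytope algebra}, Tohoku Math. J. 49 (1997), 1--32.

\bibitem[E]{E} A. Esterov, \textit{Tropical varieties with polynomial weights and corner loci of piecewise polynomials}, Mosc. Math. J. 12 (2012), 55--76; arXiv:1012.5800.

\bibitem[F]{F} G. Francois, \textit{Cocycles on tropical varieties via piecewise polynomials}, arXiv:1102.4783.

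\bibitem[FS]{FS} W. Fulton, B. Sturmfels, \textit{Intersection theory on toric varieties}, Topology 36 (1997), 335--353.

\bibitem[JY]{JY} A. Jensen, J. Yu, \textit{Stable intersections of tropical varieties}, arXiv:1309.7064.

\bibitem[KP]{KP} E. Katz, S. Payne, \textit{Piecewise polynomials, Minkowski weights, and localization on toric varieties}, Algebra Number Theory 2 (2008), 135--155; arXiv:math/0703672.

\bibitem[K]{K} B. Kazarnovskii, \textit{c-fans and Newton polyhedra of algebraic varieties}, Izv. Math. 67 (2003), 439--460.

\bibitem[M]{M} A. Mihatsch, \textit{On tropical intersection theory}, arXiv:2107.12067.

\bibitem[S]{S} R. Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
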